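\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thmmain}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}^{1}(\mathbb{C})}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\kk{\mathbf{k}}
\def\KK{\mathbf{K}}
\def\Ft{\widetilde{F}}

\begin{document}
\title{Walks in the quarter plane: genus zero case, for every value of $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

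\begin{abstract}
We determine the nature, in $x$ and in $y$, of the generating series $Q(x,y,t)$ of genus zero walks in the quarter plane, for all complex weights and every complex value of $t$. The series is differentially transcendental outside an explicit countable set of values of $t$, at which it is rational, holonomic or undefined. For probability weights this set avoids $(0,1]$, but it may contain infinitely many points of $(-1,0)$. We also find the domains whose meromorphic functions can be allowed as coefficients, and we prove that, for positive weights, the series attached to all positive $t$ up to the critical value are differentially independent.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Much of the recent work on lattice walks asks which generating series satisfy differential equations. The Galoisian approach to this question fixes the length variable $t$, usually at a transcendental value. This paper describes what happens at every value of $t$ for the models of genus zero.

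We attach a complex weight $d_{i,j}$ to each step $(i,j)\in\{0,\pm1\}^2$, and we assume throughout that
\begin{equation}\label{S}\tag{S}
d_{-1,0}=d_{0,-1}=d_{-1,-1}=0,\qquad p:=d_{1,-1}d_{-1,1}\neq0,\qquad (d_{1,0},d_{0,1},d_{1,1})\neq(0,0,0).
\end{equation}
Up to exchanging the axes, these are the five genus zero (or singular) step sets. The weight of a walk is the product of the weights of its steps. Let $q_{i,j,k}$ be the total weight of the walks of length $k$ in $\Z_{\geq0}^2$ from a fixed starting point to $(i,j)$. The generating series and the kernel are
$$Q(x,y,t)=\sum_{i,j,k\geq0}q_{i,j,k}x^iy^jt^k,\qquad K(x,y,t)=xy\Big(1-t\sum_{i,j}d_{i,j}x^iy^j\Big).$$
The coefficient of each $x^iy^j$ in $Q$ is a rational function of $t$. We say that $Q$ is \emph{defined} at $t\in\C^*$ if $t$ is a pole of none of these functions. In that case $Q(x,y,t)$ and its $t$-derivatives are elements of $\C[[x,y]]$. Such a series is
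\begin{itemize}
\item \emph{$x$-holonomic} if it satisfies a nonzero linear differential equation in $x$ over $\C(x,y)$;
\item \emph{$x$-differentially transcendental} if it satisfies no nonzero algebraic differential equation in $x$ over $\C(x,y)$.
\end{itemize}
The same terms are used for $y$.

Let us recall what is known. The five step sets appear in the classification of Bousquet-M\'elou and Mishna \cite{BMM}. Mishna and Rechnitzer \cite{MR} and Melczer and Mishna \cite{MM} showed that the unweighted series $Q(1,1,t)$ are not holonomic. Dreyfus, Hardouin, Roques and Singer \cite{DHRS} proved that $Q(x,y,t)$ is $x$- and $y$-differentially transcendental when the walks start at the origin, the weights are probabilities, and $t\in(0,1)$ is transcendental over $\Q(d_{i,j})$. Bonnet \cite{Bon} extended their method to interacting boundaries, again with $t$ transcendental. With $t$ a variable, Dreyfus and Hardouin \cite{DH} proved that $Q(x,0,t)$ satisfies no algebraic partial differential equation in $x$ and $t$. Algebraic values of $t$ were reached by Bostan, Di Vizio and Raschel \cite{BDR2}. They treated $0<t\leq1/2$ for the five models with unit weights, as well as the weighted models with three steps. At the critical value $t=1/2$, they obtained differential transcendence over the field of germs of meromorphic functions at $0$.

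Our classification is read off from one sequence and one polynomial. For $t\in\C^*$, put
$$r_1=\frac1t-d_{0,0},\qquad r_{j+1}=r_1-\frac{p}{r_j},$$
and stop the sequence if it reaches $0$. If it does, we call $t$ \emph{resonant}; this means that $r_1=2\sqrt p\cos(\pi\theta)$ with $\theta\in\Q\cap(0,1)$. We call $t$ \emph{exceptional} if a nonzero term $r_j$ is a root of
$$\Phi(r)=d_{1,1}(r^2-p)^2+r\,(d_{1,0}\,r+d_{0,1}d_{1,-1})(d_{0,1}\,r+d_{1,0}d_{-1,1}).$$

\begin{thmmain}
Suppose that the walks start at the origin, and let $t\in\C^*$. If $K(x,y,t)$ is not a square in $\C[x,y]$, the nature of $Q(x,y,t)$ is the following.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
 & $t$ not exceptional & $t$ exceptional\\\hline
$t$ not resonant & $x$- and $y$-differentially transcendental & rational\\\hline
$t$ resonant & not defined & $x$- and $y$-holonomic\\\hline
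\end{tabular}
\end{center}
The kernel is a square for at most one $t\in\C^*$. At that value, $Q(x,y,t)$ is defined, is $x$- and $y$-holonomic, and is not algebraic.
\end{thmmain}

For nonnegative weights, put $t_c=1/(d_{0,0}+2\sqrt p)$; we have $t_c>1$ when the weights sum to $1$. If $0<t\leq t_c$, then $r_j>\sqrt p$ and $\Phi(r_j)>0$ for all $j$, and $K$ is not a square. So the theorem of \cite{DHRS} holds with no transcendence assumption on $t$. It does not extend to all $t\in(-1,0)$: Example~\ref{ex:neg} gives rational probability weights for which $Q(x,y,t)$ is rational at infinitely many such $t$.

We also strengthen the conclusion. A \emph{domain} is a connected open subset of $\PP$, and $\M(U)$ is the field of meromorphic functions on a domain $U$. If $0\in U$, we identify these functions with their expansions at $0$. In the next two theorems the starting point is arbitrary, and the same statements hold for $Q(0,y,t)$.

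\begin{thmA}
Suppose that $t\in\C^*$ is not resonant and that $K(x,y,t)$ is not a square. Let $U$ be a domain containing $0$. Then either $Q(x,0,t)\in\M(U)$, or $Q(x,0,t)$ is differentially transcendental over $\M(U)$. In the second case, if $r_1^2\neq4p$, the series $\partial_x^k\partial_t^\ell Q(x,0,t)$, $k,\ell\geq0$, are algebraically independent over $\M(U)$.
\end{thmA}

Thus $Q(x,0,t)$ is differentially transcendental over every field $\M(U)$ for which this is possible.

\begin{thmB}
Suppose that the weights are nonnegative. Then the whole family
$$\partial_x^k\partial_t^\ell Q(x,0,t)\quad(0<t<t_c,\ k,\ell\geq0),\qquad \partial_x^kQ(x,0,t_c)\quad(k\geq0)$$
of elements of $\C[[x]]$ is algebraically independent over $\M(\C)$.
\end{thmB}

As in \cite[Chapter 6]{FIM}, \cite{DHRS} and \cite{BDR2}, we parametrize the kernel curve, obtain a first order difference equation, and study the orbits of the poles of its right-hand side. Two ingredients are then added. First, in the coordinates $1/x$ and $1/y$ the curve is a conic and the orbits obey a linear recurrence. This gives them in closed form and replaces the expansions at $t=0$ used in \cite{DHRS}. Second, we prove a criterion for $q$-difference equations over fields $\M(W)$ on which $s\mapsto qs$ need not act. It covers the case $|q|=1$, and it allows us to compare different values of $t$.

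Section~\ref{sec1} sets up the difference equation. Section~\ref{sec2} contains the criteria for rationality and for differential transcendence, and the proof of Theorem~A. Section~\ref{sec3} locates the poles and proves the Main Theorem and Theorem~B.

\section{Functional equation, kernel curve and difference equation}\label{sec1}

\subsection{The functional equation}
We write $(m-1,n-1)$ for the starting point, so that $m,n\geq1$. Adding one step at a time, as in \cite[Lemma 4]{BMM}, gives
\begin{equation}\label{eq:func}
K(x,y,t)Q(x,y,t)=x^my^n-F^1(x)-F^2(y),
\end{equation}
where $F^1(x)=td_{1,-1}x^2Q(x,0,t)$ and $F^2(y)=td_{-1,1}y^2Q(0,y,t)$.

Choose $\mu,\nu$ with $\mu^2=d_{1,-1}$ and $\nu^2=d_{-1,1}$, and put
$$\tau=\frac{r_1}{\mu\nu},\qquad a=\frac{d_{0,1}}{\nu},\qquad b=\frac{d_{1,0}}{\mu},\qquad c=d_{1,1}.$$
By \eqref{S}, $(a,b,c)\neq(0,0,0)$. Changing the sign of $\mu$ if necessary, we assume that $\tau\neq-2$. Exchanging the axes exchanges $a$ and $b$, and leaves $\Phi$ and the $r_j$ unchanged.

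For $j\in\Z$, define $[j]$ by $[0]=0$, $[1]=1$ and $[j+1]+[j-1]=\tau[j]$. Thus $[j]=j$ if $\tau=2$, and $[j]=\sinh(j\gamma)/\sinh\gamma$ if $\tau=2\cosh\gamma\neq\pm2$. We have $[-j]=-[j]$ and
\begin{equation}\label{eq:cheb}
\begin{gathered}
{[j+1]^2}+[j]^2-\tau[j][j+1]=1,\\
[2j+1]=[j+1]^2-[j]^2,\qquad [2j]=[j]\big([j+1]-[j-1]\big).
\end{gathered}
\end{equation}
Finally, put
\begin{equation}\label{eq:R}
R_j=c\,[2j+1]^2+[j][j+1]\big(a[j]+b[j+1]\big)\big(a[j+1]+b[j]\big).
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The value $t$ is resonant if and only if $[j]=0$ for some $j\neq0$.
\item It is exceptional if and only if $R_j=0$ for some $j\in\Z$ with $[j][j+1]\neq0$.
\item We have $Q\in\C(t)[[x,y]]$. If $t$ is not resonant, then $Q$ is defined at $t$, and it is the only solution of \eqref{eq:func} in $\C[[x,y]]$.
\end{enumerate}
\end{lem}

\begin{proof}
As long as $r_j$ is defined, we have $r_j=\mu\nu[j+1]/[j]$ and $\Phi(r_j)=p^2R_j/[j]^4$. This gives (1). It also gives (2), because $R_{-j-1}=R_j$ and because, when $[M]=0$, the shift $j\mapsto j+M$ multiplies the sequence $[j]$ by a fixed sign.

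The sum of the coordinates never decreases along a walk. Hence \eqref{eq:func} is a block triangular linear system for the coefficients of $Q$, with one block for each antidiagonal. The block of size $j$ is tridiagonal, with determinant $(t\mu\nu)^j[j+1]$. This proves (3).
\end{proof}

\subsection{The kernel curve as a conic}
We have $K(x,y,t)=-tx^2y^2\,C(\nu/x,\mu/y)$, where
$$C(u,v)=u^2+v^2-\tau uv+au+bv+c.$$
So $K$ is a square if and only if $\tau=2$, $b=-a$ and $4c=a^2$. This forces $a\neq0$. The relation $b=-a$ then determines the sign of $\mu\nu$, so at most one value of $t$ is concerned.

\begin{assumption}\label{ass}
Unless otherwise stated, $t\in\C^*$ is fixed and $K(x,y,t)$ is not a square.
\end{assumption}

Put $\Delta=a^2+b^2+\tau ab+c(\tau^2-4)$. We define a group $X$ with coordinate $z$, an embedding $s:X\to\PP$, constants $\gamma$ and $\eta\neq0$, and functions $u,v\in\C(s)$.

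\begin{itemize}
\item If $\tau\neq2$, write $\tau=2\cosh\gamma$. Take $X=\C/2\pi i\Z$, $s=e^z$, $\eta=2\sinh\gamma$, and
$$u=u_0+\frac1s+\kappa s,\qquad v=v_0+\frac1s+\kappa s,$$
where
$$u_0=\frac{2a+\tau b}{\tau^2-4},\qquad v_0=\frac{2b+\tau a}{\tau^2-4},\qquad\kappa=\frac{\Delta}{(\tau^2-4)^2}.$$
\item If $\tau=2$, take $X=\C$, $s=1/z$, $\gamma=1$ and $\eta=2$. When $a+b\neq0$, put
$$u=\frac{b^2-4c}{4(a+b)}-\frac{a+b}{4}z^2,\qquad v=\frac{a^2-4c}{4(a+b)}-\frac{a+b}{4}z^2.$$
When $a+b=0$, put $u=\frac12\sqrt{a^2-4c}\;z$ and $v=u+\frac a2$. Here $a^2\neq4c$ by Assumption~\ref{ass}.
\end{itemize}

For $f\in\C((s))$ we write $f'=\delta f=df/dz$ and $f_\pm(z)=f(z\pm\gamma)$. These shifts make sense, since they act on $s$ by homographies fixing $0$.

The functions $u$ and $v$ are holomorphic on $X$ and have a pole at $s=0$. If $\Delta=0$, they have degree one in $s$. If $\Delta\neq0$, they have degree two and are infinite outside $X$. They are then invariant under a common involution $\iota:z\mapsto z_0-z$ of $X$.

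\begin{prop}\label{prop:param}
We have
\begin{equation}\label{eq:uv}
\begin{aligned}
u_++u_-&=\tau v-a,\qquad& u_+u_-&=v^2+bv+c,\qquad& u_+-u_-&=\eta v',\\
v_++v_-&=\tau u-b,& v_+v_-&=u^2+au+c,& v_+-v_-&=\eta u'.
\end{aligned}
\end{equation}
In particular, $C(u_\pm,v)=0$.
\end{prop}

\begin{proof}
The sums and differences are immediate. Given them, the formula for $u_+u_-$ is equivalent to
\begin{equation}\label{eq:disc}
\eta^2v'^2=(\tau v-a)^2-4(v^2+bv+c).
\end{equation}
Both sides are equal to $(\tau^2-4)((v-v_0)^2-4\kappa)$ if $\tau\neq2$, and to $a^2-4c-4(a+b)v$ if $\tau=2$. The formula for $v_+v_-$ is checked in the same way.
\end{proof}

\subsection{The difference equation}
Put $\Ft=\nu^{-m}\mu^{-n}F^1(\nu/u)\in\C[[s]]$. Substituting $x=\nu/u_\pm$ and $y=\mu/v$ in \eqref{eq:func}, we get
\begin{equation}\label{eq:oncurve}
\Ft_\pm+\nu^{-m}\mu^{-n}F^2(\mu/v)=u_\pm^{-m}v^{-n}.
\end{equation}
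The difference of these two identities is
\begin{equation}\label{eq:diff}
\Ft_+-\Ft_-=B,\qquad B:=v^{-n}\big(u_+^{-m}-u_-^{-m}\big)\in\C(s).
\end{equation}
These formulas hold whenever $Q$ is defined at $t$. If $\tau\neq2$, then $\gamma$ is a local coordinate near $t$, and they also hold between series in $s$ whose coefficients are meromorphic functions of $\gamma$.

\section{Rationality and differential transcendence criteria}\label{sec2}

\subsection{Rational solutions}
We use the discrete residues of Chen and Singer \cite{CS}, in the following form.

\begin{defi}
An \emph{orbit} is a coset of $2\gamma\Z$ in $X$. A function $f\in\C(s)$ is \emph{balanced} if, for every orbit $O$, the polar parts at $\varepsilon=0$ of the functions $f(z+\varepsilon)$, $z\in O$, add up to zero.
\end{defi}

Every function $G_+-G_-$ with $G\in\C(s)$ is balanced.

\begin{lem}\label{lem:rat}
If $t$ is not resonant, the following properties are equivalent:
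\begin{enumerate}
\item $B$ is balanced;
\item $\Ft\in\C(s)$;
\item $Q(x,0,t)\in\C(x)$;
\item $Q(x,y,t)\in\C(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Since $t$ is not resonant, the solutions of $f_+=f_-$ in $\C((s))$ are the constants.

Assume (1). Modulo functions $G_+-G_-$ with $G\in\C(s)$, we can move all the polar parts of $B$ in an orbit to a single point, where they cancel. So, for some $G$, the series $f=\Ft-G$ is such that $f_+-f_-$ is a rational function with no pole on $X$. If $\tau\neq2$, this is a Laurent polynomial in $s$; so is $f$, because $\sinh(j\gamma)\neq0$ for $j\neq0$. If $\tau=2$, it is a polynomial in $z$; so is $f$, because $G\mapsto G_+-G_-$ maps $\C[z]$ onto itself. This proves (2).

Assume (2). If $\Delta=0$, then $\C(s)=\C(u)$ and (3) holds. Otherwise $B\circ\iota=-B$, so $\Ft\circ\iota$ also solves \eqref{eq:diff}. Then $\Ft\circ\iota-\Ft$ is a constant that changes sign under $\iota$, hence is zero. So $\Ft\in\C(u)$, and (3) holds again. By \eqref{eq:oncurve}, we also have $F^2(\mu/v)\in\C(s)$. The same argument with the axes exchanged shows that $F^2$ is rational, and (4) follows from \eqref{eq:func}.
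\end{proof}

\subsection{Differential transcendence over fields of meromorphic functions}
In this subsection, $q\in\C^*$ is not a root of unity, $\sigma f(s)=f(qs)$ and $\delta=s\,d/ds$. We write $\M_\zeta$ for the field of germs of meromorphic functions at $\zeta\in\PP$. The \emph{radius} of $f\in\C((s))$ is the largest $\rho\in[0,\infty]$ such that $f$ is the expansion of a meromorphic function on $\{|s|<\rho\}\subset\C$. It is $0$ when $f$ diverges.

\begin{thm}\label{thm:crit}
Let $f_0,\dots,f_N\in\C((s))$ satisfy
\begin{equation}\label{eq:tower}
\sigma f_\ell-f_\ell-\sum_{j<\ell}L_{\ell,j}f_j\in\C(s)\qquad(0\leq\ell\leq N),
\end{equation}
where $L_{\ell,j}\in\C[\delta]$ and $L_{\ell,\ell-1}\neq0$. Suppose that $f_0\notin\C(s)$, and let $\rho$ be its radius. Let $W$ be a domain that contains $0$ and is not contained in $\{|s|<\rho\}$. Then the $\delta^kf_\ell$, for $k\geq0$ and $0\leq\ell\leq N$, are algebraically independent over $\M(W)$.
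\end{thm}

For $N=0$ and $W=\PP$, this follows from theorems of Ishizaki \cite{Ish} and Ogawara \cite{Oga}. We begin with two remarks.

\begin{itemize}
\item[(a)] \emph{The series $f_0$ is not a meromorphic function on $\C$ with finitely many poles.} Otherwise, subtracting a rational function would give an entire function $f$ such that $\sigma f-f$ is a polynomial. Then $f$ would be a polynomial, and $f_0$ would be rational.
\item[(b)] \emph{Let $\kk\supset\C(s)$ be a field, stable under $\sigma$ and $\delta$, that contains $f_0,\dots,f_{e-1}$. If a nontrivial $\C$-linear combination of the $\delta^kf_\ell$ with $\ell\geq e$ lies in $\kk$, then $Lf_e\in\kk$ for some nonzero $L\in\C[\delta]$.} To see this, apply $(\sigma-1)^{\ell-e}$, where $\ell$ is the largest index that occurs, and use \eqref{eq:tower}.
\end{itemize}

When $|q|\neq1$, we deform $f_0$ by means of the function that connects the solutions at $0$ and at $\infty$. The idea goes back to Etingof's theorem \cite{Eti} that the values of Birkhoff's connection matrix generate the Galois group of a regular system.

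\begin{proof}[Proof of Theorem~\ref{thm:crit} when $|q|\neq1$]
The numbers $|q^j-1|$, $j\neq0$, are bounded below. By induction on $\ell$, each $f_\ell$ therefore converges, and \eqref{eq:tower} continues it meromorphically to $\C$. So $\rho=\infty$ and $\infty\in W$.

Let $\A$ be the ring of the functions $A\in\M(\C^*)$ that are killed by a power of $\sigma-1$. Equivalently, $\sigma^jA$ is a polynomial in $j\in\Z$ with coefficients in $\M(\C^*)$. This ring is stable under $\delta$. For $w\in\C^*$, the dilation $A\mapsto A_w:=A(ws)$ is an automorphism of $\A$ that commutes with $\delta$.

\emph{Step 1. We have $f_\ell=g_\ell+E_\ell$, with $g_\ell\in\M(\PP\setminus\{0\})$ and $E_\ell\in\A$, and the $\delta^kE_\ell$ are linearly independent over $\C$.}
By induction, $(\sigma-1)f_\ell=h+A$ with $h\in\M(\PP\setminus\{0\})$ and $A\in\A$. Solving termwise at $\infty$ and continuing as above, we find $g_\ell\in\M(\PP\setminus\{0\})$ such that $(\sigma-1)g_\ell-h$ is constant. Then $f_\ell-g_\ell\in\A$.

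If a nontrivial combination of the $\delta^kE_\ell$ vanishes, the same combination of the $\delta^kf_\ell$ is meromorphic on $\PP$, hence rational. By (b), $Lf_0$ is rational for some $L\neq0$. Every pole of $f_0$ in $\C^*$ is a pole of $Lf_0$, and this contradicts (a).

\emph{Step 2. The ring $\A$ is linearly disjoint over $\C$ from $\M_0$, and also from $\M_\infty$.}
Suppose that $\sum\varphi_iA_i=0$ near $0$, where the $A_i\in\A$ are linearly independent over $\C$ and the $\varphi_i\in\M_0$ are not all zero. We may assume that the $\varphi_i$ are holomorphic and do not all vanish at $0$. Fix $s$ outside a suitable countable set, and let $j\to\pm\infty$ so that $q^j\to0$. The $A_i(q^js)$ are polynomials in $j$, while $\varphi_i(q^js)-\varphi_i(0)$ decays exponentially. So the polynomial $\sum\varphi_i(0)A_i(q^js)$ tends to $0$, and hence vanishes identically. Taking $j=0$ gives $\sum\varphi_i(0)A_i=0$, a contradiction. The argument at $\infty$ is the same.

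\emph{Step 3. Deformation of a relation.}
Write $f,g,E$ for the vectors with entries $f_\ell,g_\ell,E_\ell$. Let $P$ be a differential polynomial over $\M(W)$ with $P(f)=0$, and put
$$Z=\{A\in\A^{N+1}\ :\ P(f+A)=0\text{ on }W\cap\C^*\}.$$
Since $W\cap\C^*$ is connected, membership in $Z$ can be tested near $0$ or near $\infty$.

The differential polynomial $P(f+Y)$ has coefficients in $\M_0$. By Step 2, a dilation extends to an $\M_0$-linear automorphism of the ring generated by $\M_0$ and $\A$. So $Z$ is stable under $A\mapsto A_w$. Near $\infty$ we write $f+A=g+(E+A)$, and the same argument shows that $Z$ is stable under $A\mapsto(E+A)_w-E$. Applying the first map with $1/w$ and then the second with $w$, we see that $Z$ is stable under translation by $E_w-E$. As $0\in Z$,
\begin{equation}\label{eq:deform}
P\Big(f+\sum_{i=1}^d(E_{w_i}-E)\Big)=0\qquad\text{for all }d\geq1\text{ and all }w_1,\dots,w_d\in\C^*.
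\end{equation}

\emph{Step 4. Conclusion.}
View $P$ as an ordinary polynomial in $d$ of the variables $\delta^kY_\ell$, and let $J(s)\in\C^d$ be the vector of the corresponding $\delta^kE_\ell(s)$. By Step 1, the entries of $\delta J$ are linearly independent, so its values span $\C^d$. Hence the map $(s_1,\dots,s_d)\mapsto J(s_1)+\dots+J(s_d)$ has an invertible differential at some point, and its image contains a nonempty open set.

Let $s_0\in W\cap\C^*$ be a point where $f$, $E$ and the coefficients of $P$ are holomorphic. Evaluate \eqref{eq:deform} at $s_0$ with $w_i=s_i/s_0$. We find that the polynomial $P|_{s=s_0}$ vanishes on a translate of that open set, and so is zero. Therefore $P=0$.
\end{proof}

When $|q|=1$, we need a variant of the classical argument of Ostrowski; see \cite{HS1,DH} for Galoisian versions.

\begin{lem}\label{lem:ostr}
Let $\C\subset\kk\subset\KK$ be fields, and let $\sigma$ be a $\C$-automorphism of $\KK$ that preserves $\kk$. Assume that $\sigma\varphi-\varphi\in\C$ implies $\varphi\in\C$ for $\varphi\in\KK$. Let $h\in\KK^d$ satisfy $\sigma h=Th+\omega$, where $\omega\in\kk^d$ and $T$ is a unipotent lower triangular complex matrix. If $h_1,\dots,h_d$ are algebraically dependent over $\kk$, then a nontrivial $\C$-linear combination of them lies in $\kk$.
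\end{lem}

\begin{proof}
Order the monomials by degree, then lexicographically with $Y_1<\dots<Y_d$. Let $P^\sigma$ be obtained by applying $\sigma$ to the coefficients of $P$. The map
\begin{equation}\label{eq:twist}
P(Y)\longmapsto P^\sigma(TY+\omega)
\end{equation}
preserves leading monomials and sends relations to relations. So it fixes the monic relation $P\in\kk[Y]$ with least leading monomial.

Put $S(Y)=P(Y+h)$. Then $S^\sigma(TY)=S(Y)$. By descending induction on the monomials, each coefficient $\varphi$ of $S$ satisfies $\sigma\varphi-\varphi\in\C$, and hence lies in $\C$. Let $k\geq1$ be the degree of $S$, and let $S_j$ denote its homogeneous components. The component of degree $k-1$ of $P(Y)=S(Y-h)$ is $S_{k-1}-\sum_ih_i\,\partial S_k/\partial Y_i$. It lies in $\kk[Y]$, and one of its coefficients gives the required combination.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit} when $|q|=1$]
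A discrete subset of an annulus that is invariant under $s\mapsto qs$ is empty. If $\rho$ were infinite, this would apply to the poles of $f_0$ of large modulus, against (a). So $\rho<\infty$.

We argue by induction on $N$. Let $\rho_*\leq\rho$ be the least of the radii of $f_0,\dots,f_N$, and let $e$ be the first index at which it is attained. Suppose that there is a nontrivial relation over $\M(W)$. By the induction hypothesis, it stays nontrivial when $f_0,\dots,f_{e-1}$ and their derivatives are moved into the coefficients. By \eqref{eq:tower}, the $\delta^kf_\ell$ with $\ell\geq e$ that occur in it can be completed to a finite family $h$ of such derivatives with $\sigma h=Th+\omega$. Here $T$ is as in Lemma~\ref{lem:ostr}, and the entries of $\omega$ have radius greater than $\rho_*$.

If $\rho_*=0$, apply Lemma~\ref{lem:ostr} and (b) with $\kk=\M_0$ and $\KK=\C((s))$. We find that $Lf_e$ converges for some nonzero $L\in\C[\delta]$. Then $f_e$ converges, a contradiction.

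Suppose that $\rho_*>0$. Let $D$ be the disc $|s|<\rho_*$ and $\Gamma$ its boundary. Let $\kk$ be the field of germs of meromorphic functions along $\Gamma$. Let $\KK$ be the field of germs of meromorphic functions on the annuli $\rho_*-\varepsilon<|s|<\rho_*$. If $\varphi\in\KK$ and $\sigma\varphi-\varphi\in\C$, then $\varphi$ has no poles, and its Laurent expansion shows that it is constant.

We claim that the entries of $h$ are algebraically dependent over $\kk$. For $\zeta\in\Gamma$, let $I_\zeta\subset\M_\zeta[Y]$ be the ideal of the relations satisfied by $h$ on the part of $D$ near $\zeta$. Since $W$ is connected and $W\not\subset D$, the component of $0$ in $W\cap D$ has a boundary point $\zeta\in W\cap\Gamma$. By analytic continuation, $I_\zeta\neq0$ at this point.

Take the least monomial that is the leading monomial of a nonzero element of some $I_\zeta$, and let $\Gamma'$ be the set of the $\zeta$ where it occurs. For $\zeta\in\Gamma'$, exactly one monic $P_\zeta\in I_\zeta$ has this leading monomial. A representative of $P_\zeta$ also represents $P_{\zeta'}$ for $\zeta'\in\Gamma$ near $\zeta$, so $\Gamma'$ is open. The map \eqref{eq:twist} shows that $q^{-1}\Gamma'\subset\Gamma'$. The orbits of an irrational rotation are dense, so $\Gamma'=\Gamma$. By uniqueness, the $P_\zeta$ glue to a relation over $\kk$, which proves the claim.

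Lemma~\ref{lem:ostr} and (b) now give $Lf_e\in\kk$ for some nonzero $L\in\C[\delta]$. This linear differential equation continues $f_e$ across any point of $\Gamma$ where its right-hand side is holomorphic. The set of points of $\Gamma$ across which $f_e$ continues meromorphically is thus open and nonempty. It is invariant under the rotation, since $\sigma f_e-f_e\in\kk$. So it is all of $\Gamma$, and $f_e$ has radius greater than $\rho_*$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem A}\label{sec:A}
Suppose that $Q(x,0,t)\notin\M(U)$. Then it is not rational, and $\Ft\notin\C(s)$ by Lemma~\ref{lem:rat}.

For $\tau=2$, we use the following theorem of Bostan, Di Vizio and Raschel \cite[Theorem 3]{BDR1}. \emph{Let $h$ be a homography whose only fixed point is $0$, and let $f\in\C((s))\setminus\C(s)$ satisfy $f\circ h=\alpha f+\beta$ with $\alpha,\beta\in\C(s)^*$. Then $f$ is differentially transcendental over $\M_0$.} By \eqref{eq:diff}, it applies to $\Ft$ with $h(s)=s/(1+2s)$. The substitution $x=\nu/u$ maps $\M(U)$ into $\M_0$, and the result follows.

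Now let $\tau\neq2$, that is, $r_1^2\neq4p$. The number $q=e^{-2\gamma}$ is not a root of unity, since $t$ is not resonant. Put $f_\ell=\partial_\gamma^\ell\Ft$, where $s$ is held fixed and the result is evaluated at our value of $t$. Differentiate $\Ft(z+2\gamma)-\Ft(z)=B(z+\gamma)$ with respect to $\gamma$, $\ell$ times, and apply $\sigma$. This gives
$$\sigma f_\ell-\sum_{j=0}^{\ell}\binom\ell j(2\delta)^{\ell-j}f_j\in\C(s),$$
which is of the form \eqref{eq:tower}. The change of variables $(s,\gamma)\mapsto(x,t)$, with $x=\nu/u$, is rational in $s$ and has nonzero Jacobian. So, for every $N$, the two families
\begin{equation}\label{eq:chain}
\big(\partial_x^k\partial_t^\ell Q(x,0,t)\big)_{k+\ell\leq N}\qquad\text{and}\qquad\big(\delta^kf_\ell\big)_{k+\ell\leq N}
\end{equation}
are related by an invertible matrix over $\C(s)$.

Let $W$ be the component of $s=0$ in $x^{-1}(U)\subset\PP$. The map $x:W\to U$ is proper. Suppose that $W\subset\{|s|<\rho\}$, where $\rho$ is the radius of $\Ft$. Then $\infty\notin W$, so the only zero of $x$ in $W$ is the simple zero $s=0$. Hence $x:W\to U$ is an isomorphism and $F^1\in\M(U)$, contrary to our assumption. So Theorem~\ref{thm:crit} applies to $W$. Since $\M(U)$ embeds in $\M(W)$, Theorem~A follows.\qed

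\section{Nature of the generating series: main results}\label{sec3}

By Lemma~\ref{lem:rat} and Theorem~A, the main task left is to decide when $B$ is balanced.

\subsection{The orbits of the poles of $B$}
In this subsection $t$ may be resonant. Every pole of $B$ in $X$ is a zero of $v$, $u_+$ or $u_-$.

\begin{lem}\label{lem:orbit}
Let $\beta\in X$ be a zero of $v$, and put $\xi=u(\beta+\gamma)$. For all $j\in\Z$,
\begin{align}
u(\beta+(2j+1)\gamma)&=[2j+1]\,\xi-[j]\big(a[j]+b[j+1]\big),\label{eq:uj}\\
v(\beta+2j\gamma)&=[2j]\,\xi-[j]\big(a[j-1]+b[j]\big).\label{eq:vj}
\end{align}
Consequently,
\begin{align}
u(\beta+(2j+1)\gamma)\,u(\beta-(2j+1)\gamma)&=R_j,\label{eq:uu}\\
v(\beta+2j\gamma)\,v(\beta-2j\gamma)&=c\,[2j]^2+[j]^2\big(a[j-1]+b[j]\big)\big(a[j+1]+b[j]\big).\label{eq:vv}
\end{align}
\end{lem}

\begin{proof}
Formulas \eqref{eq:uj} and \eqref{eq:vj} hold for $j=0$. By the first identity of \eqref{eq:cheb}, their right-hand sides satisfy the recurrences in the first column of \eqref{eq:uv}. So they hold for all $j$. They also hold with $-\gamma$ in place of $\gamma$ and $\xi^*=u(\beta-\gamma)$ in place of $\xi$. Multiplying the two versions, and using $\xi+\xi^*=-a$, $\xi\xi^*=c$ and \eqref{eq:cheb}, we obtain \eqref{eq:uu} and \eqref{eq:vv}.
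\end{proof}

The next result reduces the problem to whether two particular points lie in one orbit. Hardouin and Singer \cite{HS2} found a criterion of this kind in genus one, for the existence of the decoupling functions of \cite{BBMR}.

\begin{prop}\label{prop:origin}
Let $m=n=1$. Then $B$ is balanced if and only if $t$ is exceptional. In that case, both $u$ and $v$ have a zero in $X$.
\end{prop}

\begin{proof}
The function $v$ has a zero in $X$ unless $\tau\neq2$ and $v_0=\kappa=0$, and similarly for $u$. At least one of them has a zero, because $u_0=v_0=\kappa=0$ would give $a=b=c=0$.

\emph{Suppose that $c\neq0$.} If $[j][j+1]=0$, then $R_j=c$ by \eqref{eq:cheb}. So $t$ is exceptional if and only if some $R_j$ vanishes. Divide the identities $C(u_\pm,v)=0$ by $u_\pm v$ and subtract them. With \eqref{eq:uv}, this gives
$$cB=-\eta\frac{v'}{v}-\frac{v+b}{u_+}+\frac{v+b}{u_-}=\eta\Big(\frac{u_+'}{u_+}-\frac{v'}{v}\Big)+G_+-G_-,\qquad G=-\frac{v_++b}{u}.$$
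Hence $B$ is balanced if and only if $u_+$ and $v$ have the same number of zeros in each orbit, counted with multiplicity. In that case both have a zero.

This condition and the numbers $R_j$ are unchanged when $(u,a)$ and $(v,b)$ are exchanged. So we may assume that $v$ has a zero $\beta\in X$. The condition then says that the orbit of $\beta$ contains a zero of $u_+$. This is clear if $\Delta=0$, since each function has at most one zero. If $\Delta\neq0$, the zeros of $v$ are $\beta$ and $\iota\beta$, those of $u_+$ are of the form $\alpha$ and $\iota\alpha-2\gamma$, and it follows because $\iota$ permutes the orbits. By \eqref{eq:uu}, the orbit of $\beta$ contains a zero of $u_+$ if and only if some $R_j$ vanishes.

\emph{Suppose that $c=0$.} By Lemma~\ref{lem:basic}, $t$ is exceptional if and only if
\begin{equation}\label{eq:exc0}
ab\neq0,\quad\text{and}\quad a[j-1]+b[j]=0\ \text{ for some }j\in\Z\text{ with }[j]\neq0.
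\end{equation}
By \eqref{eq:uv},
$$B=-\frac{\eta v'}{v^2(v+b)},$$
and by \eqref{eq:disc} we have $\eta^2v'^2=a^2$ at the zeros of $v$.

If $a=0$, then $\Delta\neq0$ and $v$ has a double zero. This is a triple pole of $B$, and the other poles are simple. If $b=0$, then $\Delta\neq0$ and $v$ has two simple zeros. Both are triple poles of $B$, with the same leading coefficient $-\eta^3/a^2$. In neither case is $B$ balanced.

Let $ab\neq0$. Then $v$ has a zero $\beta\in X$, because $v=e^{-z}$ would force $a=0$ in \eqref{eq:disc}. One of $u(\beta\pm\gamma)$ vanishes. Replacing $(\gamma,\eta)$ by $(-\gamma,-\eta)$ only changes the sign of $B$, so we may assume that $\xi=0$. The points $\beta+2j\gamma$ and $\beta$ are distinct in $X$ exactly when $[j]\neq0$. By \eqref{eq:vj}, condition \eqref{eq:exc0} therefore says that the orbit of $\beta$ contains a second zero of $v$.

The zeros of $v$ are double poles of $B$, with leading coefficient $-\eta/(bv')$, and the other poles are simple. If the orbit of $\beta$ contains no second zero, $B$ is not balanced. If it contains one, then $\Delta\neq0$ and this zero is $\iota\beta$. The terms of order two cancel, since $v'(\iota\beta)=-v'(\beta)$. Moreover, all the poles of $B$ lie in this orbit: if $v(z)=-b$, then $u(z\pm\gamma)=0$ for one of the signs, and so $v(z\pm2\gamma)=0$ by \eqref{eq:uv}. The form $B\,dz=-\eta\,dv/(v^2(v+b))$ is regular outside $X$, where $v=\infty$. Its residues in $X$ therefore add up to zero, and $B$ is balanced. As $\Delta\neq0$, both $u$ and $v$ have zeros in $X$.
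\end{proof}

\begin{prop}\label{prop:pos}
Suppose that the weights are nonnegative and that $0<t\leq t_c$. Then $t$ is not resonant, $K$ is not a square and, for every starting point, $Q(x,0,t)$ is not rational.
\end{prop}

\begin{proof}
Take $\mu,\nu>0$. Then $a,b,c\geq0$, $\tau\geq2$, and $[j]>0$ for $j\geq1$. This gives the first two assertions. By Lemma~\ref{lem:rat}, it suffices to show that $B$ is not balanced, and we are free to exchange the axes. If $\tau>2$ then $\Delta>0$, so $v$ has a zero $\beta\in X$ in all cases. By \eqref{eq:uv},
$$B=-\frac{u_+^m-u_-^m}{v^n(v^2+bv+c)^m}=-\frac{\eta\,v'\,H(v)}{v^n(v^2+bv+c)^m},$$
where $H$ is a polynomial of degree $m-1$ with leading coefficient $[m]$.

If $c>0$, we may assume that $n\geq m$. Then $H(v)/v^n$ has a pole at $v=0$, so $\beta$ is a pole of $B$. The right-hand side of \eqref{eq:uu} is positive for $j\geq0$, and that of \eqref{eq:vv} is positive for $j\geq1$. So $\beta$ is the only pole of $B$ in its orbit, and $B$ is not balanced.

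If $c=0$, we may assume that $b>0$. By \eqref{eq:vv}, $\beta$ is the only zero of $v$ in its orbit. At a zero of $v+b$, \eqref{eq:disc} gives $\eta^2v'^2=(\tau b+a)^2\neq0$. So the other poles of $B$ in this orbit have order at most $m$, and it suffices to show that $\beta$ has larger order.

If $a>0$, then $\beta$ is a simple zero of $v$ and $\{u_+(\beta),u_-(\beta)\}=\{0,-a\}$, so the order is $m+n$. If $a=0$, then $\beta$ is a double zero of $v$. Expanding the powers of $2u_\pm=\tau v\pm\eta v'$ shows that $u_+^m-u_-^m$ vanishes there to order $m$ or $m+1$. The order of the pole is then at least $2(m+n)-m-1>m$.
\end{proof}

\subsection{Proof of the Main Theorem}
Here $m=n=1$. By symmetry, it is enough to treat the variable $x$. From \eqref{eq:func},
\begin{equation}\label{eq:dx}
\partial_x(KQ)=y-\frac{dF^1}{dx}.
\end{equation}

\emph{Suppose that $t$ is not resonant and $K$ is not a square.} If $t$ is exceptional, $Q$ is rational by Proposition~\ref{prop:origin} and Lemma~\ref{lem:rat}. Otherwise, the same results show that $F^1$ is not rational. By Theorem~A with $U=\PP$, it is differentially transcendental over $\C(x)$, and hence over $\C(x,y)$. By \eqref{eq:dx}, $Q$ is $x$-differentially transcendental.

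\emph{Suppose that $t$ is resonant.} Then $\tau\neq2$, and $e^{2\gamma}$ has finite order $M\geq2$. Write $B=\sum_{j\geq1}B_js^j$; the $B_j$ are holomorphic in $\gamma$ near our value. By \eqref{eq:diff},
\begin{equation}\label{eq:coeff}
\Ft=\sum_{j\geq1}\frac{B_j}{2\sinh(j\gamma)}\,s^j,
\end{equation}
as a series with coefficients meromorphic in $\gamma$.

If $Q$ is defined at $t$, these coefficients are regular at $t$. Conversely, suppose that they are regular. Then so are those of $F^1$, and those of $F^2$ by \eqref{eq:oncurve}. The homogeneous part of lowest degree of $K$ does not vanish at $t$. Induction on the degree in \eqref{eq:func} then shows that $Q$ is defined at $t$.

At our value, $\sinh(j\gamma)$ has a simple zero if $M\mid j$, and is nonzero otherwise. So $Q$ is defined if and only if $B_j=0$ whenever $M\mid j$. This means that the function
$$\Theta(z)=\sum_{j=0}^{M-1}B(z+2j\gamma)$$
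vanishes. Now $B$ is balanced exactly when $\Theta$ has no pole on $X$. If $B$ is balanced, then $u$ and $v$ have zeros in $X$ by Proposition~\ref{prop:origin}. They therefore do not vanish at $s=\infty$, and $B$ is regular there. Since $B$ vanishes at $s=0$, we get $\Theta=0$. Thus $Q$ is defined if and only if $B$ is balanced, that is, if and only if $t$ is exceptional.

In that case, \eqref{eq:coeff} gives
$$\delta\Ft=\sum_{M\nmid j}\frac{jB_j}{2\sinh(j\gamma)}\,s^j+\sum_{M\mid j}\frac{\partial_\gamma B_j}{2\cosh(j\gamma)}\,s^j.$$
These two sums are obtained from the rational series $\delta B$ and $\partial_\gamma B$ by multiplying the coefficients by periodic sequences, so they are rational. Hence $dF^1/dx$ is algebraic, and $Q$ is $x$-holonomic by \eqref{eq:dx}.

\emph{Suppose that $K$ is a square.} Then $\tau=2$, so $t$ is not resonant and $Q$ is defined. We have $C=(u-v+a/2)^2$ with $a\neq0$. Both $K$ and $\partial_xK$ vanish at $y=2\mu x/(2\nu+ax)$, so \eqref{eq:dx} gives
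$$\frac{dF^1}{dx}=\frac{2\mu x}{2\nu+ax}.$$
Hence $Q$ is $x$-holonomic. This rational function has a nonzero residue, so $F^1$ is not algebraic, and neither is $Q$.\qed

\subsection{Proof of Theorem B}
Take $\mu,\nu>0$. For $0<t<t_c$, we have $\tau>2$, $\kappa>0$ and $u_0\geq0$. The critical values of $u$ are $u_0\pm2\sqrt\kappa$. Let $U_t$ be the disc
$$|x|<\frac{\nu}{u_0+2\sqrt\kappa}.$$
The map $u$ sends $\{|s|<\kappa^{-1/2}\}$ isomorphically onto the complement of the segment joining its critical values. So $s$ is a holomorphic function of $x$ on $U_t$. Since $|q|\neq1$, the series $f_\ell$ of Section~\ref{sec:A} are meromorphic on $\C$. By \eqref{eq:chain}, all the $\partial_x^k\partial_t^\ell Q(x,0,t)$ lie in $\M(U_t)$.

Let $U$ be $\C$, or a disc centered at $0$ and larger than $U_t$. Then $U$ contains a critical value of the degree two map $x=\nu/u$. So $x^{-1}(U)$ is connected, and it contains $s=0$ and $s=\infty$. If $Q(x,0,t)$ were in $\M(U)$, then $\Ft$ would be meromorphic at $\infty$, hence rational. Proposition~\ref{prop:pos} and Lemma~\ref{lem:rat} exclude this. By Theorem~A, the $\partial_x^k\partial_t^\ell Q(x,0,t)$ are algebraically independent over $\M(U)$.

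At $t=t_c$ we have $\tau=2$, and $\Ft$ is again not rational. The argument of Section~\ref{sec:A} shows that the $\partial_x^kQ(x,0,t_c)$ are algebraically independent over $\M(U)$ for every domain $U$ containing $0$.

Next, the discs $U_t$ shrink strictly as $t$ increases. Indeed, by \eqref{eq:uv}, $u_0+2\sqrt\kappa$ is the largest root $w$ of $(\tau w-b)^2=4(w^2+aw+c)$. It is therefore the positive solution of
$$\tau=\frac bw+2\sqrt{1+\frac aw+\frac c{w^2}}.$$
The right-hand side decreases strictly from $+\infty$ to $2$ on $(0,\infty)$, and $\tau$ decreases strictly with $t$.

Now take $t_1<\dots<t_N$ in $(0,t_c]$. Put $U=U_{t_{N-1}}$, or $U=\C$ if $N=1$. The field $\M(U)$ contains $\M(\C)$ and all the series attached to $t_1,\dots,t_{N-1}$. The series attached to $t_N$ are algebraically independent over it. The theorem follows by induction on $N$.\qed

\subsection{Examples}

\begin{exa}\label{ex:neg}
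Take $d_{1,-1}=d_{0,1}=2/5$ and $d_{-1,1}=d_{1,0}=1/10$, the other weights being zero. Then $p=1/25$ and $\Phi(-8/5)=0$, so $t=-5/8$ is exceptional. Substitution in \eqref{eq:func} and Lemma~\ref{lem:basic} show that
$$Q(x,y,-5/8)=\frac{1}{1+y/4}.$$
For $r_1\in[-9/5,-8/5]$, the sequence $r_j$ is strictly increasing and stays in $[r_1,r_1+1/5)$. By the intermediate value theorem, for each $j\geq1$ there is a value $t_j\in[-5/8,-5/9]$ at which $r_j=-8/5$. The $t_j$ are distinct and not resonant, and $Q(x,y,t_j)$ is rational for every $j$.
\end{exa}

\begin{exa}
For the five models with unit weights and $d_{0,0}=0$, the polynomial $\Phi$ is one of
$$r^2,\qquad(r^2-1)^2,\qquad r^4-r^2+1,\qquad(r+1)^2(r^2-r+1),\qquad r(r+1)^2,$$
and $K$ is never a square. The nonzero roots of these polynomials have modulus $1$. If $0<|t|\leq1/2$, then $|r_j|>1$ for all $j$. If $r_j=\pm1$, then $[2j+1]=0$ and $t$ is resonant. So, for walks starting at the origin, $Q(x,y,t)$ is $x$- and $y$-differentially transcendental for every complex $t$ with $0<|t|\leq1/2$, and for every real $t\neq0$ that is not resonant.
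\end{exa}

\begin{rem}
For other starting points and nonresonant $t$, under Assumption~\ref{ass}, Lemma~\ref{lem:rat} and Theorem~A show that $Q$ is rational if $B$ is balanced and is differentially transcendental otherwise. Outside the range of Proposition~\ref{prop:pos}, we have not made this condition explicit in terms of the weights.
\end{rem}

\end{document}
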